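# On small deviations of partial sums for Gaussian-subordinated long-range dependent processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent observations, Mogul'skii's theorem shows that the probability that partial sums stay in a narrow strip can be read off from their weak limit, however slowly the strip widens. Under long-range dependence, a counterpart has been available for Gaussian sums. We treat nonlinear transformations of a long-memory Gaussian series. We find the order of the log-probability for every Hermite rank and every diverging strip width, and we find the exact constant whenever the governing fluctuations are Gaussian. The answer is not determined by the weak limit or by the Hermite rank. It depends on all real zeros, with multiplicities, of the generating function of the Hermite coefficients. As the strip narrows, the rate can pass through several phases, including plateaus on which it does not depend on the width. For series with a Gaussian limit, we give a necessary and sufficient condition for Mogul'skii's formula to hold at all widths. The formula can fail even when the partial sums converge to Brownian motion.

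## 1. Introduction

Small deviation probabilities measure how unlikely it is for the partial sums of a time series to remain near zero. For a centered stationary series $\{X_t\}$, write $S_k=X_1+\cdots+X_k$ and $M_n=\max_{k\le n}|S_k|$. If the $X_t$ are iid with variance $\sigma^2$, then

$$
-\log P(M_n\le x)\sim \frac{\pi^2\sigma^2}{8}\,\frac{n}{x^2} \tag{1.1}
$$

whenever $x\equiv x_n\to\infty$ and $x=o(\sqrt n)$ [5, 11]. The right side is the small ball rate of Brownian motion. Thus the invariance principle predicts the correct answer far outside the range where it applies. Aurzada and Lifshits [1] proved the corresponding statement for long-memory Gaussian series, under spectral conditions, with fractional Brownian motion as the limit.

For nonlinear series with long-range dependence (LRD), we know of no such theorem. The standard model is $X_t=G(Z_t)$, where $\{Z_t\}$ is Gaussian with covariances decaying like $k^{-\alpha}$, $0<\alpha<1$. The weak limit of the sums is determined by $\alpha$ and the Hermite rank of $G$ [4, 6, 17], and one might expect the same of their small deviations. This turns out to be false.

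To illustrate, take $\alpha>1/2$, $\beta=1-\alpha/2$, and $G=H_1-2H_2+H_3$ in terms of Hermite polynomials. The sums of $G(Z_t)$ have the same weak limit as those of $Z_t$. Nevertheless, for constants identified below,

$$
-\log P(M_n\le x)\sim
\begin{cases}
c_1\, n\,x^{-1/\beta}, & n^{\beta(1-\alpha)}\ll x\ll n^{\beta},\\
c_2\, n^{\alpha}, & n^{(1-\alpha)/2}\ll x\ll n^{\beta(1-\alpha)},\\
c_3\, n\,x^{-2}, & 1\ll x\ll n^{(1-\alpha)/2}.
\end{cases} \tag{1.2}
$$

Only the first line is predicted by the weak limit. In the other two, the Gaussian series moves to a new level at which the transformed series is again centered but has short memory.

A related effect appears in the study of block resampling by Zhang, Lahiri and Nordman [19]. They found that the dependence between distant blocks of $G(Z_t)$ is carried by diagrams with only one or two lines joining the blocks. Its decay is therefore set by $\alpha$, whatever the Hermite rank, and its size involves Hermite coefficients beyond the first nonzero one. One may read this as saying that the remote part of the Gaussian series acts on a block as a small common change of level. We work on an exponential scale, where the change need not be small. Given the long-range part of $\{Z_t\}$, separated blocks are independent, and each block sees a shifted transformation with its own Hermite rank.

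Section 2 describes the processes and the relevant levels. Section 3 gives the order of the small deviation probability and then its exact asymptotics. Section 4 determines when the classical formula holds and describes what replaces it. Section 5 has concluding remarks, and the appendices contain the proofs.

We close with some related work. The small ball constant of fractional Brownian motion is due to Li and Linde [10]. For nonlinear Gaussian functionals with LRD, Kerchev et al. [8] bound the oscillations of the Rosenblatt process from below, and Moldavskaya [12] studies upper envelopes of weighted sums. Neither concerns strips of general width. Bai and Taqqu [2] showed that the Hermite rank is unstable under shifts, and the function $g$ below appears in their analysis. That long-memory Gaussian fields can be shifted at a cost of capacity order goes back to Bolthausen and Deuschel [3]. We also borrow Pólya's representation of convex covariances, the usual Jensen argument for shifted Gaussian measures, and Mogul'skii's device of steering the sums block by block.

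## 2. Preliminaries: LRD processes and neutral levels

### 2.1. Class of LRD processes

Let $\{Z_t\}$ be a stationary Gaussian series with mean zero, unit variance, and covariances $\gamma(k)=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{ik\lambda}f(\lambda)\,d\lambda$.

**Condition-Z:** The spectral density $f$ is bounded away from zero and, for some $\alpha\in(0,1)$ and $C_0>0$,

$$
p_k\equiv\gamma(k+1)-2\gamma(k)+\gamma(k-1)\sim\alpha(\alpha+1)C_0k^{-\alpha-2},\qquad k\to\infty .
$$

Then $\gamma(k)\sim C_0k^{-\alpha}$. Also $f(\lambda)\sim c_f|\lambda|^{\alpha-1}$ at zero, where $c_f|\lambda|^{\alpha-1}$ is the Fourier transform of $C_0|t|^{-\alpha}$. The condition covers long-memory fractional Gaussian noise and invertible long-memory FARIMA models. We observe $X_t=G(Z_t)$.

**Condition-G:** The function $G$ is measurable, $\mathrm EG(Z_0)=0$, and $|G(z)|\le Ce^{C|z|}$. For some $z_0$, on each of the half-lines $z\ge z_0$ and $z\le-z_0$, the function $G$ has constant sign and is bounded away from zero.

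All nonzero centered polynomials qualify. So do nonzero centered monotone functions of at most exponential growth, such as centered indicators of half-lines. Both conditions are assumed throughout.

### 2.2. Neutral levels and their scales

With Hermite coefficients $J_k=\mathrm E[G(Z_0)H_k(Z_0)]$, define

$$
g(h)\equiv\mathrm EG(Z_0+h)=\sum_{k\ge1}\frac{J_k}{k!}h^k,\qquad \mathcal N\equiv\{h\in\mathbb R:g(h)=0\}.
$$

We call the points of $\mathcal N$ *neutral levels*. Since $g$ is analytic and bounded away from zero near $\pm\infty$, the set $\mathcal N$ is finite. It contains $0$. The Hermite coefficients of $G(\cdot+h)$ are $g^{(k)}(h)$, so the multiplicity $m_h$ of a zero $h$ is the Hermite rank of $G(\cdot+h)$.

A neutral level is *linear* if $m_h=1$ and *Brownian* if $m_h\alpha\ge1$. In these two cases it is called *Gaussian*, and otherwise *non-Gaussian*. Put $\beta_h=\max\{1-m_h\alpha/2,\,1/2\}$ and

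$$
s_h(L)=\begin{cases}L^{\beta_h},&m_h\alpha\ne1,\\ (L\log L)^{1/2},&m_h\alpha=1,\end{cases}
\qquad
\tau_h(x)=\begin{cases}x^{1/\beta_h},&m_h\alpha\ne1,\\ x^2/(2\log x),&m_h\alpha=1.\end{cases}
$$

Then $s_h(\tau_h(x))\sim x$. Thus $\tau_h(x)$ is the time that the sums need, at level $h$, to move a distance $x$.

We have $\mathrm{Var}\{\sum_{t\le L}G(Z_t+h)\}\sim\sigma_h^2s_h(L)^2$, where, with $m=m_h$,

$$
\sigma_h^2=
\begin{cases}
\dfrac{g^{(m)}(h)^2}{m!}\,\dfrac{2C_0^m}{(1-m\alpha)(2-m\alpha)},&m\alpha<1,\\[2mm]
2C_0^m\,g^{(m)}(h)^2/m!,&m\alpha=1,\\[1mm]
\sum_{k\ge m}\dfrac{g^{(k)}(h)^2}{k!}\sum_{j\in\mathbb Z}\gamma(j)^k,&m\alpha>1.
\end{cases}
$$

In the last case $\sum_j\gamma(j)^k\ge\inf f$, so $\sigma_h>0$ always.

Let $B_\beta$ be standard fractional Brownian motion with index $\beta$. At a Gaussian level,

$$
s_h(L)^{-1}\sum_{t\le uL}G(Z_t+h)\ \Rightarrow\ \sigma_hB_{\beta_h}(u) \tag{2.1}
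$$

in the uniform topology on compact $u$-intervals. For linear levels this is in [17], and it also holds with $g'(h)Z_t$ in place of $G(Z_t+h)$. For $m_h\alpha>1$ it is the functional Breuer–Major theorem [4, 14]. For $m_h\alpha=1$ the finite-dimensional limits are in [4]; tightness follows from hypercontractivity for the leading Hermite term and from [14] for the remainder.

By [10], there is $\kappa(\beta)\in(0,\infty)$, with $\kappa(1/2)=\pi^2/8$, such that for fixed $y>0$,

$$
-\log P\Big(\sup_{u\le T}|B_\beta(u)|\le y\Big)\sim\kappa(\beta)\,T\,y^{-1/\beta},\qquad T\to\infty. \tag{2.2}
$$

Set $\kappa_h=\kappa(\beta_h)\sigma_h^{1/\beta_h}$ at Gaussian levels. At non-Gaussian levels set $\kappa_h=1$; this value will play no role.

## 3. Small deviation probabilities under LRD

We consider any widths $x\equiv x_n$ with

$$
x\to\infty,\qquad \tau_0(x)/n\to0. \tag{3.1}
$$

The second requirement says that $x$ is of smaller order than the standard deviation of $S_n$.

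### 3.1. Large-sample order

**Theorem 3.1.** *Under (3.1),*

$$
-\log P(M_n\le x)\ \asymp\ \rho_n\equiv\min_{h\in\mathcal N}\Big\{h^2n^\alpha+\frac{n}{\tau_h(x)}\Big\}.
$$

**Remark 1:** The first term is the cost of moving the Gaussian series to level $h$ for the whole period. The second is the cost of confining the sums once it is there. Two transformations can share any given number of initial Hermite coefficients and still have different rates, because a high-order coefficient can create a multiple zero of $g$.

### 3.2. Exact asymptotics

When the two costs are comparable, we must allow the level to vary in time. Let $\mathcal K$ be the integral operator on $L^2[0,1]$ with kernel $C_0|s-t|^{-\alpha}$, and define

$$
I(\varphi)=\sup_{\psi\in L^2[0,1]}\Big\{\langle\psi,\varphi\rangle-\tfrac12\langle\psi,\mathcal K\psi\rangle\Big\}.
$$

Taking the infimum over measurable profiles $\varphi:[0,1]\to\mathcal N$, set

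$$
Q_n=\inf_{\varphi}\Big\{n^\alpha I(\varphi)+n\int_0^1\frac{\kappa_{\varphi(t)}}{\tau_{\varphi(t)}(x)}\,dt\Big\}.
$$

**Theorem 3.2.** *Suppose (3.1) holds and, for each non-Gaussian level $h$, the ratio $n/\{\tau_h(x)\rho_n\}$ tends to $0$ or $\infty$. Then*

$$
-\log P(M_n\le x)\sim Q_n .
$$

**Remark 2:** The extra hypothesis is empty if $\alpha\ge1/2$ or if all real zeros of $g$ are simple. It also holds for all widths when the weak limit in (2.1) at $h=0$ is Brownian. In those cases Theorem 3.2 gives the exact logarithmic asymptotics over the whole range (3.1), including the transitions between phases.

## 4. Validity of the classical formula and phase transitions

When the level $0$ is Gaussian, the analogue of (1.1) suggested by the weak limit is

$$
-\log P(M_n\le x)\sim\kappa_0\,n/\tau_0(x). \tag{4.1}
$$

Say that $h\in\mathcal N$ *undercuts* $0$ if $\lim_{x\to\infty}\kappa_h\tau_0(x)/\{\kappa_0\tau_h(x)\}<1$. This means that the sums at level $h$ fluctuate on a smaller scale, or on the same scale with $\sigma_h<\sigma_0$.

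**Corollary 4.1.** *Suppose that the level $0$ is Gaussian and that (3.1) holds.*

*(i) If $\tau_0(x)/n^{1-\alpha}\to\infty$, or if no level undercuts $0$, then (4.1) holds.*

*(ii) If $\tau_0(x)/n^{1-\alpha}\to0$ and some level undercuts $0$, then the ratio of the left side of (4.1) to the right side has a limit smaller than one.*

*Hence (4.1) holds for all widths satisfying (3.1) if and only if no level undercuts $0$.*

For monotone $G$ we have $\mathcal N=\{0\}$ and $m_0=1$, so (4.1) always holds. The case $G(z)=z$ agrees with [1]. The next result describes the plateaus.

**Corollary 4.2.** *Suppose that each ratio $\tau_h(x)/n^{1-\alpha}$, $h\in\mathcal N$, tends to $0$ or $\infty$. Let $\mathcal F$ be the set of levels for which it tends to $\infty$. If $\mathcal F\ne\emptyset$ and $0\notin\mathcal F$, then*

$$
-\log P(M_n\le x)\sim I(1)\Big(\min_{h\in\mathcal F}h^2\Big)n^\alpha,\qquad
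I(1)=\frac{\cos(\pi\alpha/2)}{2\pi C_0}\,\frac{\Gamma^2\big((1+\alpha)/2\big)}{\Gamma(1+\alpha)}.
$$

For $G=\sum_kb_kH_k$ we have $g(h)=\sum_kb_kh^k$, so any finite configuration of zeros containing $0$ can occur. Take $\alpha>1/2$ in the following examples.

*Example 1:* For $G=H_1-2H_2+H_3$, we have $g(h)=h(h-1)^2$. The level $0$ is linear and the level $1$ is Brownian. This gives (1.2) with $c_1=\kappa_0$, $c_2=I(1)$, and $c_3=(\pi^2/8)\sum_j\{2\gamma(j)^2+6\gamma(j)^3\}$.

*Example 2:* For $G=-2H_2+5H_3-4H_4+H_5$, we have $g(h)=h^2(h-1)^2(h-2)$. The covariances of $X_t$ are summable and the sums converge to Brownian motion. However, $G(\cdot+1)=-H_2-H_3+H_4+H_5$, so $\sigma_1<\sigma_0$. Formula (1.1) holds with $\sigma=\sigma_0$ for $n^{(1-\alpha)/2}\ll x\ll\sqrt n$, and with $\sigma=\sigma_1$ for $1\ll x\ll n^{(1-\alpha)/2}$.

## 5. Concluding Remarks

Weak limits of Gaussian-subordinated sums depend on the behavior of $g$ at the origin. Small deviations depend on all its real zeros, and the distant zeros become accessible once the cost of confinement reaches order $n^\alpha$.

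The results have two limitations. First, when a non-Gaussian level contributes at the leading order, we obtain the order of the log-probability but do not identify its constant. Second, some restriction on the tails of $G$ is necessary. If $G$ has compact support, a shift of order $\sqrt{\log n}$ makes all observations vanish with high probability, and Lemma 1 below then gives $-\log P(M_n=0)=O(n^\alpha\log n)$.

## Appendix A. Splitting the Gaussian series

Constants $c,C>0$ may change from line to line. We use the following standard facts [7, 9].

- *Anderson's inequality:* translating a centered Gaussian vector, or adding an independent vector to it, cannot increase the probability of a symmetric convex set.
- *Hypercontractivity:* a Gaussian polynomial $Y$ of degree at most $m$ satisfies $\mathrm EY^4\le9^m(\mathrm EY^2)^2$. By the Paley–Zygmund inequality, $P(|Y|>\|Y\|_2/2)\ge c(m)$. If $Y$ is centered, also $P(\pm Y\ge c(m)\|Y\|_2)\ge c(m)$.
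- The Cameron–Martin formula and the concentration inequality for Gaussian suprema.

We also use Royen's inequality [15]: symmetric convex sets are positively correlated under a centered Gaussian measure. Finally, by [13], if every sum of $k$ consecutive terms has second moment at most $Ak^\lambda$ with $\lambda>1$, then the maximum of the first $L$ absolute partial sums has second moment at most $C_\lambda AL^\lambda$.

Summation by parts gives $\gamma(k)=\sum_{r\ge1}p_r(r-|k|)_+$. Hence $f=\sum_rp_rF_r$, where $F_r(\lambda)=\sin^2(r\lambda/2)/\sin^2(\lambda/2)$. The partial sums of this series eventually increase, with limit $f$ off zero and $+\infty$ at zero. By compactness, there is $r_0$ such that $p_r>0$ for $r>r_0$ and $\sum_{r\le r_0}p_rF_r\ge c$. By the Fejér–Riesz theorem, the last sum is the spectral density of a Gaussian moving average $U^0$ of order less than $r_0$.

For $\ell>r_0$ and further iid standard normal variables $\varepsilon_{r,t}$, we may thus write $Z=U+\eta$ with independent parts

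$$
U_t=U_t^0+\sum_{r_0<r\le\ell}\sqrt{p_r}\sum_{j=0}^{r-1}\varepsilon_{r,t-j},\qquad
\eta_t=\sum_{r>\ell}\sqrt{p_r}\sum_{j=0}^{r-1}\varepsilon_{r,t-j}.
$$

The variable $U_t$ depends only on noise at times in $(t-\ell,t]$. From $p_r\asymp r^{-\alpha-2}$, the covariances satisfy

$$
\begin{gathered}
v\equiv\gamma_\eta(0)\asymp\ell^{-\alpha},\qquad 0\le\gamma_\eta(k)\le C\max(\ell,|k|)^{-\alpha},\qquad \gamma_\eta(k)=\gamma(k)\ \text{ for }|k|\ge\ell,\\
\mathrm{Var}(\eta_t-\eta_u)\le C\ell^{-\alpha-1}|t-u|,\qquad |\gamma_U(k)|\le C(1+|k|)^{-\alpha}.
\end{gathered}\tag{A.1}
$$

Also $\gamma_U(k)\ge0$ for $|k|\ge r_0$, and $\gamma_U(k)\ge c\ell^{-\alpha}$ for $r_0\le|k|\le\ell/4$.

Since $F_r\ge cr^2$ for $r|\lambda|\le1$ and $F_r\le\pi^2/\lambda^2$, the spectral densities satisfy

$$
c(\ell^{-1}+|\lambda|)^{\alpha-1}\le f_U(\lambda)\le C\ell^{1-\alpha},\qquad f_\eta(\lambda)\le C\ell^{-\alpha-1}\lambda^{-2}. \tag{A.2}
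$$

Finally, write $U=U^++U^-$ for the parts driven by noise at times $\ge1$ and $\le0$, respectively. Then $U_t^-=0$ for $t\ge\ell$, and

$$
|\mathrm{Cov}(U_t^-,U_u^-)|\le C\max(t,u)^{-\alpha},\qquad t,u\ge1. \tag{A.3}
$$

## Appendix B. Proof of Theorems 3.1–3.2

The proof uses Lemmas 1–5, which are stated and proved in Appendices C–G.

### B.1. Reduction to subsequences

Write $\rho=\rho_n$ and $\Lambda=n/\rho$. By (3.1), $\rho\to\infty$ and $\Lambda\ge\tau_0(x)\to\infty$. In particular $x=o(\Lambda)$. It suffices to argue along subsequences on which

$$
n^\alpha/\rho\to\theta\in[0,\infty],\qquad \Lambda/\tau_h(x)\to w_h\in[0,\infty]\quad(h\in\mathcal N).
$$

Then $x/s_h(\Lambda)\to w_h^{-\beta_h}$. With the convention $0\cdot\infty=0$, we also have $\min_h\{h^2\theta+w_h\}=1$.

For $d\in[0,\infty]^{\mathcal N}$, define

$$
J(\theta,d)=\inf_{\varphi:[0,1]\to\mathcal N}\Big\{\theta I(\varphi)+\int_0^1d_{\varphi(t)}\,dt\Big\}.
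$$

Put $d_h=\kappa_hw_h$. Let $d^-_h=d_h$ at Gaussian levels and $d_h^-=\kappa_*w_h$ at the others, with $\kappa_*>0$ from Lemma 3. By Lemma 5(i),

$$
Q_n/\rho\to J(\theta,d)\in(0,\infty),\qquad J(\theta,d^-)>0 .
$$

Under the hypothesis of Theorem 3.2 we have $d^-=d$.

For a large fixed $K$, set

$$
\ell=\lfloor K\Lambda\rfloor,\qquad L=\lfloor K^2\Lambda\rfloor. \tag{B.1}
$$

We write $o_K(1)$ for terms that vanish when $n\to\infty$ and then $K\to\infty$.

### B.2. Upper bound for the probability

We show that

$$
\limsup\rho^{-1}\log P(M_n\le x)\le-J(\theta,d^-). \tag{B.2}
$$

Place $N=\lfloor n/(L+\ell)\rfloor$ blocks of length $L$ in $[1,n]$, separated by gaps of length $\ell$. Then $N\sim\rho/(K^2+K)$. Given $\eta$, the blocks are independent. On $\{M_n\le x\}$, the partial sums over each block have range at most $2x$.

*Step 1: $\eta$ is nearly constant on most blocks.* Let $O_j$ be the oscillation of $\eta$ on block $j$. By (A.1) and chaining, $\mathrm EO_j^2\le C_K\Lambda^{-\alpha}$.

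The variable $(\sum_jO_j^2)^{1/2}$ is the supremum of $\sum_jb_j(\eta_{t_j}-\eta_{u_j})$ over unit vectors $b$ and times $t_j,u_j$ in block $j$. The covariance of the $i$th and $j$th differences is at most $C_K\Lambda^{-\alpha}(1+|i-j|)^{-\alpha-2}$ in absolute value. For $|i-j|\le1$ this follows from (A.1). Otherwise the covariance is a double sum of second differences of $\gamma$. Hence every variable in the supremum has variance at most $C_K\Lambda^{-\alpha}$.

Call block $j$ *rough* if $O_j>R\Lambda^{-\alpha/2}$. By Gaussian concentration, for any $\delta,A>0$ we can choose $R$ so that

$$
P(\text{more than }\delta N\text{ blocks are rough})\le e^{-A\rho}
$$

for large $n$.

*Step 2: conditioning on $\eta$.* Let $V\ge0$ be bounded and Lipschitz, with $V(h)<d_h^-$ or $V(h)=0$ at each $h\in\mathcal N$. Let $\tilde\eta\in L^2[0,1]$ equal, on $[(j-1)/N,j/N)$, the value of $\eta$ at the start of block $j$. Apply Lemma 3 to each block that is not rough. For large $K$ this gives

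$$
P(M_n\le x)\le e^{-A\rho}+e^{\delta\rho\|V\|_\infty+o(\rho)}\,
\mathrm E\exp\Big\{-\frac{K\rho}{K+1}\int_0^1V(\tilde\eta)\Big\}. \tag{B.3}
$$

*Step 3: the Laplace integral.* We claim that, for any bounded Lipschitz $V\ge0$,

$$
\limsup\rho^{-1}\log\mathrm E\exp\Big\{-\rho\int V(\tilde\eta)\Big\}\le-\inf_{\varphi\in L^2}\Big\{\theta I(\varphi)+\int V(\varphi)\Big\}. \tag{B.4}
$$

For $\theta=0$ the infimum equals $\inf V$, and the claim is immediate.

Suppose $\theta>0$, and let $\mathcal K_n$ be the covariance operator of $n^{\alpha/2}\tilde\eta$. By (A.1), its kernel is dominated by $C_K|s-t|^{-\alpha}$ and converges to that of $\mathcal K$ uniformly away from the diagonal. The Schur test gives $\|\mathcal K_n-\mathcal K\|\to0$. Also $\mathrm E\|\tilde\eta\|^2=v\to0$.

Let $\Pi$ project onto finitely many leading eigenfunctions of the compact operator $\mathcal K$. For $\epsilon>0$ and large $n$, Gaussian concentration gives

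$$
P\big(\|(1-\Pi)\tilde\eta\|>\epsilon\big)\le\exp\Big\{-\frac{\epsilon^2n^\alpha}{8\|(1-\Pi)\mathcal K_n(1-\Pi)\|}\Big\}.
$$

If $\theta=\infty$, take $\Pi=0$. This yields (B.4), whose right side is then $-V(0)$.

If $\theta<\infty$, a large enough $\Pi$ makes the displayed probability smaller than $e^{-A\rho}$, for any given $A$. Since $V$ is Lipschitz, we may replace $\tilde\eta$ by $\Pi\tilde\eta$ at a cost $O(\epsilon\rho)$ in the exponent. The finite-dimensional Laplace principle for $\Pi\tilde\eta$, whose rate function at speed $n^\alpha$ is the restriction of $I$, now gives (B.4).

Combine (B.3) with (B.4) for $KV/(K+1)$. Let $A\to\infty$ and $\delta\to0$, and then $K\to\infty$. Optimizing over $V$ by Lemma 5(ii) proves (B.2).

### B.3. Lower bound in Theorem 3.1

Now use adjacent blocks of length $L$, and let $\omega_j$ collect the noise driving $U$ at the times of block $j$. The $\omega_j$ are iid, and $U$ on block $j$ is a function of $(\omega_{j-1},\omega_j)$.

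By Lemma 2(a), each $h\in\mathcal N$ has a nearby value $h_\ell=h+O(\ell^{-\alpha/2})$ with $\mathrm EG(U_0+h_\ell)=0$. Put $S_k^h=\sum_{t\le k}G(U_t+h_\ell)$. For $\delta\in(0,1/4)$ and a run of $\nu$ blocks, define

$$
E^\pm_{h,\nu}=\Big\{\max_{k\le\nu L}|S_k^h|\le(1-\delta)x,\quad 0\le\pm S^h_{\nu L}\le\delta x\Big\}.
$$

We use the following steering argument. Suppose that a set $\mathcal G$ satisfies, for both signs,

$$
P(E^\pm_{h,\nu},\ \omega_\nu\in\mathcal G\mid\omega_0)\ge p\qquad\text{whenever }\omega_0\in\mathcal G. \tag{B.5}
$$

At the start of each run, choose the sign opposite to that of the current sum. On the resulting events, the sum lies in $[-\delta x,\delta x]$ at the ends of runs and in $[-x,x]$ throughout. The probability of this is at least $P(\omega_0\in\mathcal G)$ times one factor $p$ per run. Different runs may use different $h$, $\nu$ and $p$, provided that $\mathcal G$ is the same.

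Suppose now that $-\rho^{-1}\log P(M_n\le x)\to\infty$ along a subsequence. Choose $h$ with $h^2\theta+w_h=1$. Choose $\Lambda'\to\infty$ such that $\Lambda'/\Lambda\to0$ and $n/\Lambda'=o(-\log P(M_n\le x))$. Then $x/s_h(\Lambda')\to\infty$.

Use $\Lambda'$ in (B.1), with $K=1$. Lemma 4(a), with $q=\epsilon=1/2$, gives (B.5) for fixed $\nu$ and $p$. So the sums $S^h_k$, $k\le n$, stay in $[-x,x]$ with probability at least $e^{-Cn/\Lambda'}$.

Apply Lemma 1 with $\Phi=h_\ell1_{[1,n]}$, for which

$$
W(\Phi)\le C\{h^2n^\alpha+(n/\ell)^\alpha\}=O(n/\Lambda').
$$

We obtain $-\log P(M_n\le x)=O(n/\Lambda')$, a contradiction. Together with (B.2), this proves Theorem 3.1. $\Box$

### B.4. Lower bound in Theorem 3.2

Call a level *active* if $0<w_h<\infty$ and *free* if $w_h=0$. By hypothesis, active levels are Gaussian. Their time scales $\tau_h$ have the same order, so they are either all linear or all Brownian.

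We first choose a compactly supported step function $\Phi$ on $\mathbb R$ whose restriction $\varphi$ to $[0,1]$ takes only active or free values, with

$$
\tfrac12\theta\,\mathcal E(\Phi)+\int_0^1 d_{\varphi(t)}\,dt\le J(\theta,d)+\delta .
$$

Here $\mathcal E$ is the energy defined in Appendix C. For $0<\theta<\infty$, this is possible by Lemma 5(iii). For $\theta=0$ take a suitable multiple of $1_{[0,1]}$, and for $\theta=\infty$ take $\Phi=0$.

Next we construct a common set $\mathcal G$. Lemma 4(b) supplies a set $\mathcal D$ of probability at least $2q\equiv e^{-CK}$. For each active level it also supplies a number $P_h$ and a set $\mathcal G_h$ of probability tending to one. If there are no active levels, let $\mathcal D$ be the whole space.

Choose $\epsilon$ with $|\mathcal N|\epsilon\le q$ and $|\mathcal N|\epsilon\le P_h/2$ for all active $h$. For each free level, take $\mathcal G_h$ from Lemma 4(a), with this $q,\epsilon$ and a large $\nu$. Put $\mathcal G=\mathcal D\cap\bigcap_h\mathcal G_h$, so that $P(\omega_0\in\mathcal G)\ge q$. Then (B.5) holds with $p=P_h/2$ for a single block at an active level. It holds with $p=cq$ for a run of $\nu$ blocks at a free level.

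Cover $[1,n]$ by runs that follow $\varphi(t/n)$, rounding its jump times by $O(\Lambda)$. Let $\Phi_n(t)=h_\ell$ on a run at level $h$, and $\Phi_n(t)=\Phi(t/n)$ elsewhere. Let $b$ be minus the log-probability that the sums of $G(U_t+\Phi_n(t))$ stay in $[-x,x]$ up to time $n$. Steering gives

$$
\limsup b/\rho\le(1-2\delta)^{-2}\int_0^1d_{\varphi(t)}\,dt+o_K(1)+C_K/\nu .
$$

If $\theta<\infty$, Lemma 1(b) gives $W(\Phi_n)/\rho\to\theta\,\mathcal E(\Phi)$ and $W_\ell(\Phi_n)=o(\rho)$. If $\theta=\infty$, both quantities are $O((n/\ell)^\alpha)=o(\rho)$.

Apply Lemma 1(a), noting that $n/\ell\sim\rho/K$. Let $\nu\to\infty$, then $K\to\infty$, and then $\delta\to0$. We obtain

$$
\limsup\,-\rho^{-1}\log P(M_n\le x)\le J(\theta,d).
$$

With (B.2), this proves Theorem 3.2. $\Box$

## Appendix C. Lemma 1 (cost of prescribing the long-range part)

For a finitely supported sequence $\Phi$ with Fourier transform $\widehat\Phi$, put

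$$
W(\Phi)=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\widehat\Phi|^2}{f},\qquad
W_\ell(\Phi)=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\widehat\Phi|^2f_U}{f^2}\le W(\Phi).
$$

For a function $\Phi$ on $\mathbb R$, put $\mathcal E(\Phi)=(2\pi c_f)^{-1}\int_{\mathbb R}|\widehat\Phi(\lambda)|^2|\lambda|^{1-\alpha}d\lambda$.

**Lemma 1.** *(a) Let $\ell\le n$, let $\mathcal A$ be a Borel set depending on coordinates $1,\dots,n$, and let $b=-\log P(U+\Phi\in\mathcal A)$. Then*

$$
-\log P(Z\in\mathcal A)\le b+Cn/\ell+\tfrac12W(\Phi)+\sqrt{2b\,W_\ell(\Phi)} .
$$

*(b) Let $\Phi_n$ be step sequences whose values, and whose jump times divided by $n$, converge to those of a compactly supported step function $\Phi$. Then $n^{-\alpha}W(\Phi_n)\to\mathcal E(\Phi)$. If $\ell=o(n)$, then $W_\ell(\Phi_n)=o(n^\alpha)$.*

**Proof.** (a) Let $\langle\cdot,\cdot\rangle_*$ be the inner product on $\mathbb R^n$ given by the inverse covariance matrix of $(U_1,\dots,U_n)$.

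Split $\Phi=\Phi'+\Phi''$, with Fourier transforms $\widehat\Phi f_U/f$ and $\widehat\Phi f_\eta/f$. The squared Cameron–Martin norm of $\Phi''$ for $\eta$ is $W-W_\ell$. That of $\Phi'$ for $U$ is $W_\ell$, so $\|\Phi'\|_*^2\le W_\ell$.

Shift $\eta$ by $\Phi''$. Then, given $\eta$, absorb $\eta-\Phi'$ into $U$. The two Cameron–Martin formulas give

$$
P(Z\in\mathcal A)=\mathrm E\Big[1_{\mathcal A}(U+\Phi)\exp\Big\{-\xi-\tfrac12(W-W_\ell)+\langle\eta-\Phi',U\rangle_*-\tfrac12\|\eta-\Phi'\|_*^2\Big\}\Big],
$$

where $\xi$ is a centered linear functional of $\eta$. Apply Jensen's inequality conditionally on $\{U+\Phi\in\mathcal A\}$, an event independent of $\eta$. This yields

$$
-\log P(Z\in\mathcal A)\le b+\tfrac12W+\tfrac12\mathrm E\|\eta\|_*^2+\mathrm E\big[\langle\Phi',U\rangle_*\mid U+\Phi\in\mathcal A\big].
$$

The conditional mean of a standard normal variable on an event of probability $e^{-b}$ is at most $\sqrt{2b}$. So the last term is at most $\sqrt{2bW_\ell}$.

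It remains to bound $\mathrm E\|\eta\|_*^2$. For $a$ supported on $[1,n]$, we have $\|a\|_*^2\le(2\pi)^{-1}\int|\widehat a|^2/f_U$. Using (A.2), $\int F_n=2\pi n$, and $\int F_n(u)|u|^{1-\alpha}du\le Cn^\alpha$, we obtain

$$
\begin{aligned}
\mathrm E\|\eta\|_*^2&\le C\iint F_n(\mu-\lambda)f_\eta(\lambda)(\ell^{-1}+|\mu|)^{1-\alpha}\,d\mu\,d\lambda\\
&\le Cn\int f_\eta(\lambda)(\ell^{-1}+|\lambda|)^{1-\alpha}d\lambda+Cn^\alpha v\ \le\ Cn/\ell .
\end{aligned}
$$

In the last step, split the integral at $|\lambda|=1/\ell$ and use $\int f_\eta=2\pi v$ and (A.2).

(b) Substitute $\lambda=\mu/n$. We have $n^{-1}\widehat\Phi_n(\mu/n)\to\widehat\Phi(\mu)$, with the bound $C\min(1,|\mu|^{-1})$. Also $1/f(\lambda)\le C|\lambda|^{1-\alpha}$, and $f_U(\mu/n)/f(\mu/n)\to0$ by (A.2). Both claims follow by dominated convergence. $\Box$

## Appendix D. Lemma 2 (sums over one block)

Write $g_\ell(a)=\mathrm EG(U_0+a)$.

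**Lemma 2.** *Let $\ell\to\infty$ and $\ell\le L=O(\ell)$. Fix $h\in\mathcal N$, and put $m=m_h$ and $s=s_h(L)$. For constants $a_t$ with $\delta_n\equiv\max_{t\le L}|a_t-h|\to0$, let*

$$
T_k=\sum_{t\le k}\{G(U_t+a_t)-g_\ell(a_t)\}.
$$

*(a) The function $g_\ell$ has a zero $h_\ell=h+O(\ell^{-\alpha/2})$.*

*(b) If $h$ is not Brownian, then $T_L=Y+o_p(s)$. Here $Y$ is a centered polynomial in $U$ of degree at most $m$, with $\mathrm{Var}\,Y\ge cL\ell^{1-m\alpha}$, and $c$ depends only on $G$ and $\gamma$.*

*(c) If $h$ is linear, then $\max_{k\le L}|T_k-g'(h)\sum_{t\le k}U_t|=o_p(s)$.*

*(d) If $h$ is Brownian, then $\mathrm{Var}\,T_L=O(s^2)+o(L^2\delta_n^{2m})$. Suppose also that $\delta_n=O(\epsilon_L)$, where $\epsilon_L=(s/L)^{1/m}$. Then there is a copy $Z'$ of $Z$, independent of the noise driving $U^-$, such that for every sequence $k\le L$,*

$$
T_k-\sum_{t\le k}G(Z'_t+h)=o_p(s). \tag{D.1}
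$$

*(e) If $a_t\equiv h_\ell$, then $\mathrm ET_L^2=O(s^2)$ and $\max_{k\le L}|T_k|=O_p(s)$. If also $h$ is Brownian, then (D.1) holds uniformly in $k$.*

**Proof.** Since $\mathrm{Var}\,U_0=1-v$, the function $g_\ell$ is smooth in $(a,v)$ and solves $\partial_vg_\ell=-\frac12\partial_a^2g_\ell$, with value $g$ at $v=0$. Taylor expansion at $(h,0)$ gives

$$
|g_\ell^{(j)}(a)|\le C(|a-h|+\sqrt v)^{m-j}\quad(j\le m),\qquad
\frac{g_\ell(h+u\sqrt v)}{v^{m/2}}\to\frac{g^{(m)}(h)}{m!}H_m(u). \tag{D.2}
$$

It also gives

$$
g_\ell(a)\sim g^{(m)}(h)(a-h)^m/m!\qquad\text{if }a\to h\text{ and }|a-h|/\sqrt v\to\infty. \tag{D.3}
$$

Since $H_m$ has a simple real root, (a) follows from (D.2).

In Wick powers, the Hermite expansion is $G(U_t+a)=\sum_jg_\ell^{(j)}(a):\!U_t^j\!:/j!$. Put $\Gamma_j(k)=\sum_{t,u\le k}(1+|t-u|)^{-j\alpha}$, and consider a sum of $k$ consecutive terms of $T$. By (A.1) and (D.2):

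- its component in the $j$th chaos, $1\le j\le m$, has variance at most $C(\delta_n+\sqrt v)^{2(m-j)}\Gamma_j(k)$;
- its components of order greater than $m$ have total variance at most $C\Gamma_{m+1}(k)$.

(b) Let $Y$ collect the components of order at most $m$. The rest is negligible because $\Gamma_{m+1}(L)=o(s^2)$. The $m$th component has variance

$$
\frac1{m!}\sum_{t,u}g_\ell^{(m)}(a_t)g_\ell^{(m)}(a_u)\gamma_U(t-u)^m .
$$

Here $g_\ell^{(m)}(a_t)\to g^{(m)}(h)\ne0$ uniformly. The lower bounds for $\gamma_U$ after (A.1) give the claim, since lags below $r_0$ contribute only $O(L)$.

(c) Over $k$ consecutive terms, the difference has variance at most $o(1)k^{2-\alpha}+Ck^\lambda$ for some $\lambda\in(1,2-\alpha)$. Apply the maximal inequality to the two parts.

(d) Direct evaluation gives $\sqrt v=o(\epsilon_L)$ and $\Gamma_j(L)=o(L^2\epsilon_L^{2j})$ for $1\le j<m$. Hence the components of order below $m$ have variance $o(L^2\max(\delta_n,\epsilon_L)^{2m})$. The others have variance $O(s^2)$. This proves the first claim, and shows that the low orders are negligible in (D.1).

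Take $Z'=U^++\widetilde U^-+\eta$, where $\widetilde U^-$ is an independent copy of $U^-$. By (A.1) and (A.3), for $1\le t,u\le L$, both $\gamma_U(t-u)$ and $\mathrm{Cov}(U_t,Z_u')$ differ from $\gamma(t-u)$ by at most $C\max(t,u)^{-\alpha}$. Let $\zeta_t$ be the part of $G(U_t+a_t)-G(Z'_t+h)$ in chaoses of order at least $m$. Then

$$
|\mathrm{Cov}(\zeta_t,\zeta_u)|\le C(1+|t-u|)^{-m\alpha}.
$$

Suppose $m\alpha>1$. Uniformly in $\sqrt L\le t\le L$, we have $U_t+a_t-Z_t'-h\to0$ in $L^2$. Approximating $G$ in $L^2(N(h,2))$ by compactly supported continuous functions shows that $\|\zeta_t\|_2\to0$ uniformly over the same range. Summability of the covariance bound gives $\mathrm{Var}\sum_{t\le k}\zeta_t=o(L)$.

Suppose $m\alpha=1$. Orders above $m$ contribute variance $O(L)$. Replacing $g_\ell^{(m)}(a_t)$ by $g^{(m)}(h)$ contributes $o(s^2)$. Finally,

$$
\mathrm{Var}\sum_{t\le k}\big(:\!U_t^m\!:-H_m(Z_t')\big)\le C\sum_{t,u\le L}(1+|t-u|)^{-(m-1)\alpha}\max(t,u)^{-\alpha}=O(L).
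$$

As $L=o(s^2)$, this proves (D.1).

(e) If $h$ is not Brownian, the component bounds give variance at most $Ck^{2\beta_h}$ over $k\le L$ terms. Since $2\beta_h>1$, the maximal inequality applies.

If $h$ is Brownian, the variance bound follows from (d). Put $\Phi=(h_\ell-h)1_{[1,L]}$, so that $W(\Phi)=O(vL^\alpha)=O(1)$. By Lemma 1(a), the law of $U+\Phi$ on $[1,L]$ is contiguous to that of $Z$. The tightness in (2.1) therefore transfers to $T_{\lfloor uL\rfloor}/s$. The two processes in (D.1) are tight with continuous limit points, and their difference vanishes at each fixed $u$. Hence it vanishes uniformly. $\Box$

## Appendix E. Lemma 3 (upper bound for one block)

Adopt the setting of Section B.1. For $a\in\mathbb R^L$, let $\pi_n(a)$ be the probability that the sums $\sum_{t\le k}G(U_t+a_t)$, $0\le k\le L$, have range at most $2x$.

**Lemma 3.** *There is $\kappa_*>0$ with the following property. Let $V\ge0$ be bounded and continuous, with $V(h)<d_h^-$ or $V(h)=0$ at each $h\in\mathcal N$. Then, for all large $K$ and every $R$,*

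$$
\limsup_n\ \sup\Big\{\pi_n(a)e^{K^2V(a_1)}:\ \max_{t,u}|a_t-a_u|\le R\Lambda^{-\alpha/2}\Big\}\le1 .
$$

**Proof.** It suffices to consider sequences of admissible vectors with $a_1\to h\in[-\infty,\infty]$. Then $a_t\to h$ uniformly in $t$.

*Case 1: $h\notin\mathcal N$.* We show that $\pi_n(a)\to0$. If $h$ is finite, the block sum has mean $g(h)L+o(L)$ and variance $o(L^2)$, while $x=o(L)$.

If $h=+\infty$ and, say, $G\ge c$ on $[z_0,\infty)$, then

$$
G(U_t+a_t)\ge c-Ce^{C|U_t|}1\{U_t<z_0-a_t\}.
$$

The subtracted term has mean tending to zero. So the block sum exceeds $cL/2$ with probability tending to one. The other sign and $h=-\infty$ are handled in the same way.

In the remaining cases $h\in\mathcal N$, and we may assume $V(h)>0$. Write $\beta=\beta_h$. Let $\kappa=\kappa_h$ if $h$ is Gaussian and $\kappa=\kappa_*$ otherwise. Choose a finite $y>w_h^{-\beta}$ with $\kappa y^{-1/\beta}>V(h)$. By enlarging $x$, we may assume $x=y\,s_h(\Lambda)$.

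For $\delta\in(0,1)$, a path from zero with range at most $2x$ stays within $(1+\delta)x$ of one of at most $3/\delta$ fixed centers.

*Case 2: $h$ is linear.* By Lemma 2(c), the sums equal $g'(h)\sum_{t\le k}U_t$ plus a deterministic function, up to a uniform $o_p(x)$. Anderson's inequality removes the deterministic function and the center. Lemma 1(a), with $\Phi=0$, replaces $U$ by $Z$ at the price of a factor $e^{CK}$. By (2.1),

$$
\limsup_n\pi_n(a)\le\frac3\delta\,e^{CK}\,P\Big(\sup_{u\le K^2}|\sigma_hB_\beta(u)|\le(1+2\delta)y\Big). \tag{E.1}
$$

By (2.2), this is at most $e^{-K^2V(h)}$ for small $\delta$ and large $K$.

*Case 3: $h$ is Brownian.* Pass to a subsequence on which $\delta_n/\epsilon_L$ is bounded or tends to infinity.

In the second event, $a_t-h\sim a_1-h$ uniformly in $t$, since $\Lambda^{-\alpha/2}=o(\epsilon_L)$. By (D.3), the mean of the block sum has absolute value at least $cL\delta_n^m$. This dominates both $x$ and, by Lemma 2(d), the standard deviation. Hence $\pi_n(a)\to0$.

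In the first event, (D.1) and (2.1) show that $T/s_h(\Lambda)$ converges to $\sigma_hB_{1/2}$ on any finite grid of times. The convergence of probabilities is uniform over boxes, so Anderson's inequality again removes the deterministic terms. Refining the grid gives (E.1), and we conclude as in Case 2.

*Case 4: $h$ is non-Gaussian.* Let $r=\lfloor C_1y^{1/\beta}\Lambda\rfloor$, where $C_1$ is a constant to be chosen. For large $K$ we have $r\le\ell$. Let $U^{(r)}$ be defined like $U$, with $r$ in place of $\ell$, and condition on $U-U^{(r)}$. By (A.1), the maximum of $|U_t-U_t^{(r)}|$ over the block tends to zero in probability, so this term can be absorbed into $a_t$.

The block contains $\lfloor L/2r\rfloor$ sub-blocks of length $r$, separated by gaps of length $r$. They are conditionally independent. By Lemma 2(b), the sum over each is, up to $o_p(r^\beta)$, a polynomial of degree at most $m_h$ with second moment at least $cr^{2\beta}$.

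Choose $C_1$, depending only on $c$ and $\beta$, so that $2x\le\sqrt c\,r^\beta/4$. By the Paley–Zygmund bound, each sub-block sum exceeds $2x$ in absolute value with probability at least some $c'=c'(m_h)$. Thus, for large $K$,

$$
\limsup_n\pi_n(a)\le\exp\{-c'K^2y^{-1/\beta}/(3C_1)\}.
$$

Take $\kappa_*$ to be the least value of $c'/(3C_1)$ over the non-Gaussian levels. $\Box$

## Appendix F. Lemma 4 (steering the sums)

We use (B.1) and the notation of Section B.3, with $\delta$ fixed.

**Lemma 4.** *(a) Suppose $\Lambda\to\infty$ and $x/s_h(\Lambda)\to\infty$. Fix $K\ge1$ and $q,\epsilon\in(0,1)$. For all large $\nu$, and then all large $n$, there is a set $\mathcal G_h$ of probability at least $1-\epsilon$ such that*

$$
P(E_{h,\nu}^\pm,\ \omega_\nu\in\mathcal G'\mid\omega_0)\ge cq
$$

*for all $\omega_0\in\mathcal G_h$ and every set $\mathcal G'$ of probability at least $q$. The constant $c$ depends only on $m_h$.*

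*(b) Suppose the active levels are all linear or all Brownian, and $K$ is large. There are a set $\mathcal D$ of probability at least $e^{-CK}$ and sets $\mathcal G_h$ of probability tending to one such that, for each active $h$, all large $n$, and $\omega_0\in\mathcal D\cap\mathcal G_h$,*

$$
P(E^\pm_{h,1},\ \omega_1\in\mathcal D\mid\omega_0)\ge P_h .
$$

*Here $P_h>0$ does not depend on $n$, and $-K^{-2}\log P_h\le(1-2\delta)^{-2}\kappa_hw_h+o_K(1)$.*

**Proof.** (a) Put $s=s_h(\Lambda)$. Write $S^h_{\nu L}=Y_1+Y_2+Y_3$, where $Y_1$ and $Y_3$ are the sums over the first and last blocks. The middle sum $Y_2$ is independent of $(\omega_0,\omega_\nu)$. For large $n$,

$$
P(\pm Y_2\ge c_K\sqrt\nu\,s)\ge2c .
$$

At a Brownian level this follows from Lemma 2(d) and (2.1). At other levels it follows from Lemma 2(b) and the Paley–Zygmund bound for centered polynomials.

Let $\mathcal B$ be the event that $\max(|Y_1|,|Y_3|)>\nu^{1/4}s$ or $\max_{k\le\nu L}|S_k^h|>\delta x$. By Lemma 2(e), $P(\mathcal B)\le C_K\nu^{-1/2}+o(1)$. Take $\nu$ so large that this is less than $\epsilon cq$ for large $n$, and that $c_K\sqrt\nu>2\nu^{1/4}$.

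Define $\mathcal G_h=\{\omega_0:P(\mathcal B\mid\omega_0)\le cq\}$. By Markov's inequality it has probability at least $1-\epsilon$. On this set, the probability in the statement is at least $2cq-cq$.

(b) Let $y=w_h^{-\beta_h}$, so that $x\sim y\,s_h(\Lambda)$.

*Linear levels.* Write $\beta=1-\alpha/2$, and let $\bar g$ be the largest $|g'(h)|$ over the linear levels. Put

$$
A_k=\sum_{t\le k}U_t^+,\qquad D_k=\sum_{t\le k}U_t^-,\qquad
\mathcal D=\Big\{\omega_0:\max_k|D_k|\le\frac{\delta x}{8\bar g}\Big\}.
$$

Let $D'$ be the same function of $\omega_1$ that $D$ is of $\omega_0$. The process $D$ is constant after time $\ell$. By Anderson's inequality, (2.1) and (2.2), we have $P(\mathcal D)\ge e^{-CK}$. A bound of the same form holds with $16$ in place of $8$.

By Lemma 2(c), $S_k^h=g'(h)(A_k+D_k)+o_p(x)$ uniformly in $k$. By Markov's inequality, there is a set $\mathcal G_h$ of probability tending to one on which the conditional probability that this error exceeds $\delta x/16$ tends to zero uniformly.

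Regress on $A_L$, writing

$$
A_k=u_kA_L+\widetilde A_k,\qquad D_k'=u_k'A_L+\widetilde D_k,
$$

with $(\widetilde A,\widetilde D)$ independent of $A_L$. We have $\mathrm{Var}\,A_L\ge cK\ell^{2\beta}$. The covariances of $U^+$ are nonnegative apart from those due to $U^0$, which contribute $O(L)$ in total. Hence $|u_k|\le1+o(1)$. Also, $D'$ is correlated with $A_L$ only through $A_L-A_{L-\ell}$, so $|u_k'|\le C/K$.

Consider the event, determined by $\omega_1$, on which

$$
\pm g'(h)A_L\in\Big[\frac{\delta x}4,\frac{\delta x}2\Big],\qquad
|g'(h)|\max_k|\widetilde A_k|\le(1-2\delta)x,\qquad
\max_k|\widetilde D_k|\le\frac{\delta x}{16\bar g}.
$$

Suppose also that $\omega_0\in\mathcal D$ and that the error above is at most $\delta x/16$. For large $K$, the triangle inequality then gives $E^\pm_{h,1}$ and $\omega_1\in\mathcal D$.

The first requirement has probability at least $cK^{-2\beta}$ and is independent of the other two. For those two, Anderson's inequality allows us to replace $(\widetilde A,\widetilde D)$ by $(A,D')$. Royen's inequality then bounds their joint probability below by the product. Anderson's inequality once more replaces $A$ by the partial sums of $Z$. By (2.1), the event has limiting probability at least

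$$
cK^{-2\beta}e^{-CK}\,P\Big(\sup_{u\le K^2}|\sigma_hB_\beta(u)|\le(1-2\delta)y\Big).
$$

Take $P_h$ to be half of this number, and apply (2.2).

*Brownian levels.* Let $\mathcal D$ be the whole space. By Lemma 2(e), $S^h$ is uniformly within $o_p(x)$ of the partial sums of $G(Z_t'+h)$, which are independent of $\omega_0$. Define $\mathcal G_h$ through Markov's inequality as before.

By (2.1), it suffices to bound from below the probability that the bridge of $\sigma_hB_{1/2}$ on $[0,K^2]$ stays within $(1-2\delta)y$ of zero and that $\pm\sigma_hB_{1/2}(K^2)\in[\delta y/4,\delta y/2]$. These two events are independent. By Anderson's inequality, their joint probability is at least

$$
cK^{-1}P\Big(\sup_{u\le K^2}|\sigma_hB_{1/2}(u)|\le(1-2\delta)y\Big).
$$

Again take $P_h$ to be half of this, and apply (2.2). $\Box$

## Appendix G. Lemma 5 (the variational problem)

The function $2I$ is the squared Cameron–Martin norm associated with $\mathcal K$. It is the minimum of $\mathcal E(\Phi)$ over extensions $\Phi$ of $\varphi$ in the homogeneous Sobolev space of order $(1-\alpha)/2$. Moreover,

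$$
\mathcal E(\Phi)=c\iint\frac{(\Phi(s)-\Phi(t))^2}{|s-t|^{2-\alpha}}\,ds\,dt. \tag{G.1}
$$

Since $\mathcal K$ is compact, $I$ has compact level sets in $L^2[0,1]$ and $I(\varphi)\ge c\|\varphi\|^2$.

**Lemma 5.** *(i) The function $J$ is continuous on $[0,\infty]\times[0,\infty]^{\mathcal N}$, and $J(\theta,d)\asymp\min_h\{\theta h^2+d_h\}$.*

*(ii) Let $V_j(a)=(1-1/j)\min\{j,\ \min_h(d_h+j|a-h|)\}$. As $j\to\infty$,*

$$
\inf_{\varphi\in L^2}\Big\{\theta I(\varphi)+\int V_j(\varphi)\Big\}\uparrow J(\theta,d).
$$

*(iii) Suppose $I(\varphi)<\infty$ and $\varphi$ takes values in $\mathcal N'\subset\mathcal N$. Then there are compactly supported step functions $\Phi_j$, with values in $\mathcal N'$ on $[0,1]$, such that $\Phi_j\to\varphi$ in $L^2[0,1]$ and $\limsup\mathcal E(\Phi_j)\le2I(\varphi)$.*

**Proof.** (ii) The functions $V_j$ increase to $d_h$ at each $h\in\mathcal N$ and to $\infty$ elsewhere. For $\theta=0$ and $\theta=\infty$, the infimum is $\inf V_j$ and $V_j(0)$, respectively, and the claim follows.

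Let $0<\theta<\infty$, and suppose that the infima are bounded. Minimizers then lie in a level set of $I$, so a subsequence converges in $L^2$ to some $\varphi$. By lower semicontinuity, $\theta I(\varphi)+\int V_i(\varphi)$ is at most the limit of the infima, for each $i$. Let $i\to\infty$. The reverse inequality is clear.

(i) Constant profiles give the upper estimate for $J$, and $I(\varphi)\ge c\|\varphi\|^2$ gives the lower one. Upper semicontinuity follows by testing with a fixed profile, chosen constant if $\theta=0$ and zero if $\theta=\infty$.

For lower semicontinuity, suppose $(\theta_n,d^{(n)})\to(\theta,d)$. For fixed $j$, eventually $d^{(n)}_h\ge V_j(h)$ for all $h$. Hence $J(\theta_n,d^{(n)})\ge\inf\{\theta_nI(\varphi)+\int V_j(\varphi)\}$. This infimum is continuous in $\theta_n\in[0,\infty]$. Indeed, it is concave in $\theta_n$; at zero, constant profiles give continuity; and as $\theta_n\to\infty$, the minimizers tend to zero in $L^2$. Now apply (ii).

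(iii) Multiply a minimizing extension by a wide smooth cutoff. We obtain a compactly supported extension $\Phi$ with energy arbitrarily close to $2I(\varphi)$.

Let $\mathsf E_j$ average over dyadic intervals of length $2^{-j}$. Define $\Phi_j$ as $\mathsf E_j\Phi$ off $[0,1]$, and as a nearest point of $\mathcal N'$ to $\mathsf E_j\Phi$ on $[0,1]$. Then $\|\Phi-\Phi_j\|_2\le2\|\Phi-\mathsf E_j\Phi\|_2$.

Since $(1-\alpha)/2<1/2$, the Haar characterization of Sobolev spaces [18] gives

$$
\|u\|_2^2+\mathcal E(u)\asymp\|u\|_2^2+\sum_{k\ge0}2^{k(1-\alpha)}\|u-\mathsf E_ku\|_2^2 .
$$

Apply this to $u=\Phi-\Phi_j$. For $k\ge j$ we have $u-\mathsf E_ku=\Phi-\mathsf E_k\Phi$, and for $k<j$ we have $\|u-\mathsf E_ku\|_2\le\|u\|_2$. Therefore

$$
\|u\|_2^2+\mathcal E(u)\le C\sum_{k\ge j}2^{k(1-\alpha)}\|\Phi-\mathsf E_k\Phi\|_2^2\to0 .
$$

A diagonal choice of cutoffs completes the proof. $\Box$

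## Appendix H. Proof of Corollaries 4.1–4.2

**Proof of Corollary 4.1.** Since $0$ is Gaussian, $\tau_h/\tau_0$ tends to $0$ or $\infty$ for every non-Gaussian $h$. Thus Theorem 3.2 applies whenever $\rho_n\asymp n/\tau_0$.

This holds in both cases of (i). In the first, $\theta=\infty$. In the second, $d_0=\min_hd_h$. Either way $J(\theta,d)=d_0$, which gives (4.1).

In (ii), if $\tau_h/\tau_0\to\infty$ for some $h$, then $\rho_n=o(n/\tau_0)$, and the ratio tends to zero by Theorem 3.1. Otherwise $\rho_n\asymp n/\tau_0$ and $\theta=0$. The ratio then tends to $\min_hd_h/d_0<1$. $\Box$

**Proof of Corollary 4.2.** Here $\rho_n\asymp n^\alpha$ and Theorem 3.2 applies. By Lemma 5(i), $Q_n/n^\alpha$ tends to the infimum of $I(\varphi)$ over profiles with values in $\mathcal F$.

The equilibrium density of the Riesz kernel on an interval [16] is

$$
\psi(t)=\frac{\cos(\pi\alpha/2)}{\pi C_0}\{t(1-t)\}^{(\alpha-1)/2}.
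$$

It is positive, belongs to $L^2[0,1]$, and satisfies $\mathcal K\psi=1$. Hence $I(1)=\frac12\int\psi$, which is the stated value.

By (G.1), $I(\varphi)\ge I(|\varphi|)$. If $|\varphi|\ge a\equiv\min_{h\in\mathcal F}|h|$, testing with $a\psi$ gives $I(|\varphi|)\ge a^2I(1)$. A constant profile attains this bound. $\Box$
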